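\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\SE}{\mathcal{E}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Db}{\operatorname{D}^b}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pdeg}{\operatorname{pardeg}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
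\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\title[Fourier--Mukai partners of moduli of parabolic bundles]{Fourier--Mukai partners of the moduli spaces of parabolic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all smooth projective varieties which are derived equivalent to a moduli space of full flag parabolic vector bundles, with fixed determinant or with fixed degree, on a curve of genus at least $6$. They are produced by two operations: crossing walls which pass through the equally spaced weights, and replacing the Jacobian by a suitable derived equivalent abelian variety. We deduce a derived Torelli theorem and its converse: the derived category determines the marked curve, the rank and, up to basic transformations, the position of the weights with respect to every other wall. In particular, two such moduli spaces are derived equivalent if and only if they are $K$-equivalent.
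\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\ge 6$ and let $D\subset X$ be a nonempty finite set. For a generic full flag system of weights $\alpha$, let $\SM(X,D,r,\alpha,d)$ and $\SM(X,D,r,\alpha,\xi)$ be the moduli spaces of stable parabolic bundles of rank $r\ge2$ with degree $d$ and with determinant $\xi$ respectively. Alfaya and G\'omez \cite{AG} and Alfaya \cite{Alf} classified these varieties in two ways. Up to $3$-birational maps (isomorphisms outside closed subsets of codimension at least $3$), they are classified by $(X,D)$ and $r$. Up to isomorphism, one also needs the stability chamber of $\alpha$, modulo the \emph{basic transformations}: compositions of pullbacks, tensor products with line bundles, duality and Hecke transformations at $D$.

Here we classify them up to equivalence of their bounded derived categories of coherent sheaves. We also find all their Fourier--Mukai partners, that is, all smooth projective varieties with an equivalent derived category.

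When $D=\emptyset$ and the rank and degree are coprime, the moduli space with fixed determinant is Fano, so it is determined by its derived category \cite{BO01}. The closest earlier work is that of Zuo \cite{Zuo}, who treats the corresponding spaces with fixed degree through their description as finite quotients of a product. He shows that they can have many partners, and that two of them, in genus at least $4$, are derived equivalent only if they are isomorphic. Parabolic moduli spaces are usually not Fano, and both rigidity statements fail for them. The failure is governed by the \emph{canonical weights}
$$\kappa_i(x)=\frac{i-1}{r},\qquad x\in D,\quad i=1,\ldots,r.$$
Write $\alpha\sim\beta$ if every wall which separates $\alpha$ from $\beta$ passes through $\kappa$. Our Torelli theorem is the following (Theorem \ref{thm:Torelli}).

\begin{theorem}
Let $(X,D)$ and $(X',D')$ be marked curves of genus at least $6$ with generic full flag systems of weights $\alpha$ and $\alpha'$. The following conditions on $\SM(X,D,r,\alpha,d)$ and $\SM(X',D',r',\alpha',d')$ are equivalent.
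\begin{enumerate}
\item They are derived equivalent.
\item They are $K$-equivalent.
\item $r=r'$, and there are an isomorphism $\sigma:(X,D)\to(X',D')$ and a basic transformation $T$ such that $T(d)=d'$ and $T(\alpha)\sim\sigma^*\alpha'$.
\end{enumerate}
\end{theorem}

It is a consequence of the main result, in which the second variety is arbitrary. Let $J$ be the Jacobian of $X$. Its $r$-torsion $G=J[r]$ acts on $\SM(X,D,r,\beta,\xi)$ by tensor product. For an abelian variety $A$ and an injective homomorphism $\iota:G\to A$, put
$$\SM_\beta(A,\iota)=\big(\SM(X,D,r,\beta,\xi)\times A\big)/G,\qquad \eta\cdot(E,a)=(E\otimes\eta,\,a-\iota(\eta)).$$
For the inclusion $G\subset J$ this is the moduli space with fixed degree. We call $(A,\iota)$ \emph{admissible} if there is an equivalence $\Db(J)\cong\Db(A)$ whose kernel is invariant under the translations by $(\eta,\iota(\eta))$, $\eta\in G$, and whose commutator pairing on $G$ is a power of the Weil pairing (Definition \ref{def:admissible}). We prove the following (Theorems \ref{thm:fixedDet} and \ref{thm:fixedDeg}).

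\begin{theorem}
Let $V$ be a smooth complex projective variety and let $d=\deg(\xi)$.
\begin{enumerate}
\item $V$ is derived equivalent to $\SM(X,D,r,\alpha,\xi)$ if and only if $V\cong\SM(X,D,r,\beta,\xi)$ for some $\beta\sim\alpha$.
\item $V$ is derived equivalent to $\SM(X,D,r,\alpha,d)$ if and only if $V\cong\SM_\beta(A,\iota)$ for some $\beta\sim\alpha$ and some admissible pair $(A,\iota)$.
\end{enumerate}
\end{theorem}

If $\End(J)=\ZZ$, the admissible pairs are $(J,\eta\mapsto a\eta)$ with $a\in(\ZZ/r)^*$. The number of partners is always finite, as Kawamata's conjecture \cite{Ka} predicts, but in rank $2$ it can grow as fast as $2^{|D|^2/2-O(|D|)}$ (Corollary \ref{cor:count}). We do not determine the groups of autoequivalences, so the categorical counterpart of the automorphism theorem of \cite{Alf} is not obtained here.

The proof runs as follows. Each wall gives a standard flip \cite{BH,Th}, which is a flop exactly when the wall contains $\kappa$. To see that the discrepancies of different flips cannot cancel, we prove a parabolic version of Lange's conjecture on the stability of general extensions, which for ordinary bundles is a theorem of Russo and Teixidor i Bigas \cite{RT}. In fixed determinant the anticanonical class is big, and the result then follows from Kawamata's theorem \cite{Ka}. In fixed degree it is not big. We combine the results of Rouquier \cite{Ro} and Popa and Schnell \cite{PS} with the arguments of Kawamata and Toda \cite{To} to compare the quotients of the two varieties by their connected automorphism groups. The singularities of these quotients recover the action of $G$, and the kernel of the equivalence over their common open subset gives the admissibility condition.

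Section \ref{sec:moduli} collects the properties of the moduli spaces that we need, and Section \ref{sec:walls} decides which of them are $K$-equivalent. In Section \ref{sec:action} we study the action of $G$ and construct the equivalences. Section \ref{sec:partners} shows that there are no other partners, and Section \ref{sec:Torelli} contains the Torelli theorem.

\section{Moduli spaces of parabolic vector bundles}
\label{sec:moduli}

Fix $(X,D)$, $r$ and $\xi\in\Pic^d(X)$ as in the introduction. A system of weights consists of real numbers $0\le\alpha_1(x)<\cdots<\alpha_r(x)<1$ for $x\in D$. A parabolic bundle $A$ is a vector bundle with a filtration
$$A|_x=A_{x,1}\supseteq\cdots\supseteq A_{x,r+1}=0$$
at each $x\in D$. We put $m_{x,i}(A)=\dim A_{x,i}/A_{x,i+1}$ and $\pdeg(A)=\deg(A)+\sum m_{x,i}(A)\alpha_i(x)$. The moduli spaces parameterize bundles $E$ with all $m_{x,i}(E)=1$.

Parabolic bundles are the torsion free objects of an abelian category of homological dimension one \cite{Yo}, namely that of coherent sheaves on the $r$-th root stack of $(X,D)$. The invariants above extend additively to this category, and nonzero torsion objects have positive parabolic degree. With $\{\cdot\}$ denoting the fractional part, define the biadditive forms
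\begin{align*}
\langle A,B\rangle_\alpha&=\rk(A)\pdeg(B)-\rk(B)\pdeg(A),\\
c_\alpha(A,B)&=(g-1)\rk(A)\rk(B)+\sum_{x,i,j}m_{x,i}(A)\,m_{x,j}(B)\,\{\alpha_j(x)-\alpha_i(x)\}.
\end{align*}
A parabolic morphism satisfies $m_{x,i}(A)m_{x,j}(B)$ linear conditions for each $x$ and each $i>j$. Thus the Riemann--Roch theorem reads
\begin{equation}\label{eq:RR}
\chi(A,B):=\dim\Hom(A,B)-\dim\Ext^1(A,B)=\langle A,B\rangle_\alpha-c_\alpha(A,B).
\end{equation}
The left hand side does not depend on $\alpha$. If $A$ and $B$ are nonzero bundles, then $c_\alpha(A,B)\ge g-1$.

A bundle $E$ is $\alpha$-stable if $\langle F,E/F\rangle_\alpha>0$ for all proper nonzero subbundles $F$. Since $\Ext^2$ vanishes, the stack of pairs $A\subset B$ with given numerical invariants is smooth, and its dimension exceeds that of the stack of objects $B$ by $\chi(A,B/A)$. By \eqref{eq:RR}, the bundles which are not $\alpha$-stable therefore have codimension at least $g-1$.

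A \emph{type} $\tau$ is a choice of numerical invariants for a proper nonzero subbundle $F\subset E$, and hence for $Q=E/F$. Put
$$\ell_\tau(\alpha)=\langle F,Q\rangle_\alpha,\qquad a_\tau=-\chi(Q,F),\qquad b_\tau=-\chi(F,Q).$$
The \emph{walls} are the hyperplanes $\ell_\tau=0$ which meet the space of weights. The coefficient of $\alpha_i(x)$ in $\ell_\tau$ is $-\rk(Q)$ if $m_{x,i}(F)=1$ and $\rk(F)$ otherwise, so a wall determines its type up to exchanging $F$ and $Q$. We call $\alpha$ generic if it lies on no wall. Then
$$\SN_\alpha=\SM(X,D,r,\alpha,\xi)$$
is a smooth projective rational variety \cite{BY}. Identifying the bundles which are stable for two generic weights gives the \emph{natural} birational map $\SN_\alpha\dashrightarrow\SN_\beta$, which is an isomorphism in codimension one.

\begin{lemma}\label{lemma:canonical}
For every type $\tau$ we have $a_\tau-b_\tau=2\ell_\tau(\kappa)$.
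\end{lemma}

\begin{proof}
By \eqref{eq:RR}, it suffices to show that $c_\kappa(F,Q)=c_\kappa(Q,F)$. Adding $c_\kappa(F,F)$, this becomes $c_\kappa(F,E)=c_\kappa(E,F)$. It holds because $\sum_{j=1}^r\{(j-i)/r\}=\sum_{j=1}^r\{(i-j)/r\}$ for each $i$.
\end{proof}

Let $\FM$ be the smooth stack of all full flag quasiparabolic bundles with determinant $\xi$. The flag at $x$ is a periodic chain of lattices, and forgetting one of its $r$ members defines a $\PP^1$-fibration of $\FM$. We call the fibers \emph{Hecke lines}. We use the following facts from \cite{LS,Pa}.
\begin{itemize}
\item $\Pic(\FM)$ is generated by $\lambda=\det R\Gamma(X,E)^{-1}$ and the graded pieces of the flags. A class is determined by its degrees on the Hecke lines. At each $x$, these degrees add up to the exponent of $\lambda$, called the \emph{level}.
\item For generic rational $\beta$, the class $L_\beta$ with degrees $\beta_{i+1}(x)-\beta_i(x)$, $1\le i<r$, and $1+\beta_1(x)-\beta_r(x)$ is ample on $\SN_\beta$.
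\end{itemize}
By the codimension estimate, $\Pic(\SN_\alpha)$ is the subgroup of $\Pic(\FM)$ on which the scalars $\mu_r$ act trivially, and the spaces of sections on $\SN_\alpha$ and $\FM$ agree. Effective divisors have nonnegative degree on the Hecke lines, since each family of lines covers $\FM$. It follows that the big classes on $\SN_\alpha$ are exactly the positive multiples of the classes $L_\beta$, with $\beta$ arbitrary (cf. \cite{MY}). The anticanonical class has degree $2$ on all Hecke lines, so it equals $2rL_\kappa$ and is big.

\begin{lemma}\label{lemma:models}
Let $\Gamma\subset G$ be a subgroup and let $f:\SN_\alpha/\Gamma\dashrightarrow W$ be a birational map to a normal $\QQ$-factorial projective variety, such that $f^{-1}$ contracts no divisor. Then $W\cong\SN_\beta/\Gamma$ for some generic $\beta$, and $f$ is the natural map.
\end{lemma}

\begin{proof}
The group $\Gamma$ preserves each family of Hecke lines, so $\Pic(\SN_\alpha/\Gamma)_\QQ=\Pic(\SN_\alpha)_\QQ$. A big class minus a small general ample class is a multiple of a generic $L_\beta$, which is ample on $\SN_\beta/\Gamma$. Hence the augmented base locus of a big class contains no divisor. A divisor contracted by $f$ would lie in the augmented base locus of the pullback of an ample class, so $f$ is an isomorphism in codimension one. The ample cone of $W$ is then an open subset of the big cone, and it contains a generic rational $L_\beta$. Both $W$ and $\SN_\beta/\Gamma$ are the Proj of the section ring of a multiple of this class.
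\end{proof}

\section{Walls and $K$-equivalence}
\label{sec:walls}

We begin with the parabolic form of Lange's conjecture. The dimension count is of the kind used by Schofield \cite{Sc} for general representations of quivers.

\begin{proposition}\label{prop:Lange}
If $\ell_\tau(\beta)>0$, then a general extension $0\to F\to E\to Q\to0$ of type $\tau$ is $\beta$-stable.
\end{proposition}

\begin{proof}
We omit $\beta$ from the notation. Tensoring with line bundles preserves stability, so we need not fix the determinant. General $F$ and $Q$ are stable, and then $\Hom(Q,F)=0$. Their extensions form a vector bundle $\mathfrak E$ over the stack of such pairs.

Let $S\subset E$ be a proper nonzero subbundle. Put $S_1=S\cap F$ and let $S_2$ be the image of $S$ in $Q$. The class of the extension lies in the kernel of the surjection
$$\Ext^1(Q,F)\longrightarrow\Ext^1(S_2,F/S_1),$$
which has codimension at least $-\chi(S_2,F/S_1)$. So the extensions which admit such an $S$, with given invariants of $S_1$ and $S_2$, form a set of dimension at most
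$$\dim\mathfrak E+\chi(S_1,F/S_1)+\chi(S_2,Q/S_2)+\chi(S_2,F/S_1).$$
There are countably many choices of invariants. Thus, for a very general extension and every $S$, the sum of these three Euler characteristics is nonnegative. That is,
$$\chi(S,E/S)\ge\chi(S_1,Q/S_2).$$
By \eqref{eq:RR} and biadditivity, this means that
$$\langle S,E/S\rangle\ \ge\ \langle S_1,Q/S_2\rangle+c(S_2,E/S)+c(S_1,F/S_1).$$
The first term on the right is nonnegative, because $F$ and $Q$ are stable and $F$ has smaller slope than $Q$. The other two are nonnegative, because $S_1$, $S_2$, $E/S$ and $F/S_1\subset E/S$ are bundles. They both vanish only if $S_2=0$ and $S_1=F$, in which case $\langle S,E/S\rangle=\ell_\tau(\beta)$. Hence $\langle S,E/S\rangle>0$ in all cases. As stability is an open condition, the result follows.
\end{proof}

Let $\alpha^+$ and $\alpha^-$ be generic weights close to a general point of the wall $\ell_\tau=0$, with $\ell_\tau(\alpha^+)>0>\ell_\tau(\alpha^-)$. By \cite{BH} and \cite[\S7]{Th}, the natural map between their moduli spaces is a standard flip. More precisely, let $B_\tau$ be the smooth connected projective moduli space of pairs $(F,Q)$ of stable bundles of type $\tau$ with $\det F\otimes\det Q\cong\xi$. The exceptional loci are the projective bundles over $B_\tau$
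$$\PP\Ext^1(Q,F)\subset\SN_{\alpha^+},\qquad \PP\Ext^1(F,Q)\subset\SN_{\alpha^-}.$$
They have codimensions $b_\tau$ and $a_\tau$ respectively, and their blow-ups coincide. Let $v_\tau$ be the valuation given by the common exceptional divisor. By the theorem of Bondal and Orlov on standard flips (\cite{BO95}, see \cite{BFR} for flips over a base), the structure sheaf of the blow-up is the kernel of an equivalence if $a_\tau=b_\tau$.

A birational map between smooth projective varieties is a \emph{$K$-equivalence} if the pullbacks of the canonical divisors to a common resolution agree. Equivalently, it preserves the log discrepancies of all divisorial valuations.

\begin{proposition}\label{prop:K}
The natural map $\SN_\alpha\dashrightarrow\SN_\beta$ is a $K$-equivalence if and only if $\alpha\sim\beta$. In that case there is an equivalence $\Db(\SN_\alpha)\cong\Db(\SN_\beta)$ whose kernel is linearized for the diagonal action of $G$.
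\end{proposition}

\begin{proof}
Let $\gamma$ be any generic system of weights with $\ell_\tau(\gamma)>0$. By Proposition \ref{prop:Lange}, the natural map $\SN_{\alpha^+}\dashrightarrow\SN_\gamma$ is an isomorphism near the generic point of the center of $v_\tau$. So $v_\tau$ has log discrepancy $b_\tau$ on $\SN_\gamma$. Exchanging $F$ and $Q$, it has log discrepancy $a_\tau$ whenever $\ell_\tau(\gamma)<0$. If the natural map is a $K$-equivalence, it follows that $a_\tau=b_\tau$ for every wall separating $\alpha$ from $\beta$. By Lemma \ref{lemma:canonical}, $\alpha\sim\beta$.

Conversely, suppose that $\alpha\sim\beta$. After moving the weights inside their chambers, the segment between them crosses the separating walls one at a time. Each crossing has $a_\tau=b_\tau$, so it is a $K$-equivalence and gives a derived equivalence. The kernels are linearized because $G$ acts on the blow-ups.
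\end{proof}

\section{Action of the torsion of the Jacobian}
\label{sec:action}

\begin{lemma}\label{lemma:terminal}
Every nontrivial $\eta\in G$ has a nonempty fixed locus of codimension at least two in $\SN_\alpha$. The quotient $\SN_\alpha/G$ has terminal singularities.
\end{lemma}

\begin{proof}
A fixed point $E$ exists by the holomorphic Lefschetz formula, as $\SN_\alpha$ is rational. Let $m$ be the order of $\eta$ and choose a parabolic isomorphism $\varphi:E\to E\otimes\eta$. Then $\varphi^m$ is a nonzero scalar, and $\operatorname{tr}(\varphi^j)\in H^0(X,\eta^j)=0$ for $0<j<m$. So $\varphi$ has $m$ eigenvalues of multiplicity $r/m$ at each point.

The element $\eta$ acts on the tangent space $H^1(X,\operatorname{ParEnd}_0E)$ through conjugation by $\varphi$. The sum of the nontrivial eigenbundles of $\End(E)$ has rank $r^2(m-1)/m$ and is self-dual. Hence its subsheaf of parabolic endomorphisms has nonpositive degree. By Riemann--Roch, $\eta$ has at least $r^2(m-1)(g-1)/m\ge2$ eigenvalues different from $1$ on the tangent space. Each contributes at least $1/m$ to the age, which is therefore at least $g-1>1$. The quotient is terminal by the Reid--Tai criterion.
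\end{proof}

Suppose that $G$ acts on a projective variety and preserves the isomorphism class of a simple sheaf $\SP$. The lifts of the elements of $G$ to $\SP$ form a central extension of $G$ by $\CC^*$. Its commutator is an alternating pairing $e_\SP$ on $G$, and $\SP$ admits a linearization exactly when $e_\SP=1$. Let $e_r$ denote the Weil pairing.

\begin{lemma}\label{lemma:Weil}
The pairings $e_L$, for $L\in\Pic(\SN_\alpha)$, are exactly the powers of $e_r$.
\end{lemma}

\begin{proof}
A line bundle $L$ of level $k$ and the lifts of the elements of $G$ extend to the rigidification of $\FM$ by $\mu_r$. Map $J$ to this stack by
$$M\longmapsto M^{\oplus(r-1)}\oplus(M^{1-r}\otimes\xi),$$
with the flags given by the order of the summands. This map is equivariant for the action of $G$ on $J$ by translations. If $\theta$ is the principal polarization, then $\lambda$ pulls back to the class $\big((r-1)+(r-1)^2\big)\theta=r(r-1)\theta$, and the graded pieces of the flags pull back to $\Pic^0(J)$. A line bundle of class $r\theta$ has commutator $e_r^{\pm1}$ on $J[r]$, with a sign depending on conventions \cite[\S23]{Mum}. Thus $e_L=e_r^{\mp k}$. Finally, a line bundle of level one on $\SN_\alpha$ is obtained by twisting $\lambda$ with a power of a graded piece of a flag, on which $\mu_r$ acts with weight one.
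\end{proof}

We recall from \cite{Or02} that the kernel of an equivalence $\Db(J)\cong\Db(A)$ between abelian varieties is, up to shift, a simple sheaf $\SP$ on $J\times A$. It determines an isometric isomorphism $f_\SP:J\times\hat J\to A\times\hat A$, which describes how the equivalence intertwines translations and twists by $\Pic^0$. Every isometric isomorphism occurs, and the sheaves $\SP$ with given $f_\SP$ form a torsor under $J\times\hat J$.

\begin{definition}\label{def:admissible}
A pair $(A,\iota)$, where $\iota:G\to A$ is an injective homomorphism, is admissible if there is a sheaf $\SP$ on $J\times A$ such that
\begin{itemize}
\item $\SP$ is the kernel of an equivalence $\Db(J)\cong\Db(A)$,
\item $\SP$ is invariant under translation by $(\eta,\iota(\eta))$ for all $\eta\in G$ or, equivalently, $f_\SP(\eta,0)=(\iota(\eta),0)$, and
\item $e_\SP$ is a power of $e_r$.
\end{itemize}
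\end{definition}

\begin{proposition}\label{prop:construction}
If $\beta\sim\alpha$ and $(A,\iota)$ is admissible, then $\SM(X,D,r,\alpha,d)$ and $\SM_\beta(A,\iota)$ are derived equivalent.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:Weil} there is $L\in\Pic(\SN_\alpha)$ with $e_L=e_\SP^{-1}$. Let $\mathcal K$ be the kernel from Proposition \ref{prop:K}. Then $(\mathcal K\otimes L)\boxtimes\SP$ is the kernel of an equivalence $\Db(\SN_\alpha\times J)\cong\Db(\SN_\beta\times A)$, and it is linearized for the diagonal action of $G$. Such a kernel induces an equivalence of the $G$-equivariant derived categories \cite{Pl}. Both actions are free, so these are the derived categories of the quotients.
\end{proof}

\section{Fourier--Mukai partners}
\label{sec:partners}

\begin{theorem}\label{thm:fixedDet}
The Fourier--Mukai partners of $\SN_\alpha$ are the varieties $\SN_\beta$ with $\beta\sim\alpha$.
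\end{theorem}

\begin{proof}
These are partners by Proposition \ref{prop:K}. Conversely, a partner $V$ of a variety with big anticanonical class is $K$-equivalent to it \cite{Ka}. A $K$-equivalence $\SN_\alpha\dashrightarrow V$ is an isomorphism in codimension one. By Lemma \ref{lemma:models} it is the natural map to some $\SN_\beta$, and $\beta\sim\alpha$ by Proposition \ref{prop:K}.
\end{proof}

For the rest of this section, let $U=\SM(X,D,r,\alpha,d)=(\SN_\alpha\times J)/G$. Let $\Phi:\Db(U)\to\Db(V)$ be an equivalence with kernel $\SE$, and let $p,q$ be the projections of $U\times V$. We use three general results.
\begin{enumerate}
\item[(a)] Conjugation by $\Phi$ induces an isomorphism of algebraic groups $\Aut^0(U)\times\Pic^0(U)\cong\Aut^0(V)\times\Pic^0(V)$ \cite{Ro}, and $\Pic^0(U)$ is isogenous to $\Pic^0(V)$ \cite{PS}.
\item[(b)] There are isomorphisms $\SE\otimes p^*\omega_U^{-m}\cong\SE\otimes q^*\omega_V^{-m}$ and an isomorphism $s\mapsto s^\Phi$ of anticanonical rings, such that multiplication by $p^*s$ and by $q^*s^\Phi$ agree on $\SE$ (\cite{To}, \cite[\S6.1]{Hu}).
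\item[(c)] On the normalization of each component of the support of $\SE$, the classes $p^*K_U$ and $q^*K_V$ are numerically equivalent (\cite{Ka}, \cite[\S6.2]{Hu}).
\end{enumerate}

\begin{lemma}\label{lemma:quotient}
We have $V\cong\SM_\beta(A,\iota)$ for some $\beta\sim\alpha$, some abelian variety $A$ of dimension $g$ and some injective homomorphism $\iota:G\to A$. The isomorphism can be chosen so that $s\mapsto s^\Phi$ induces the natural map $\SN_\alpha/G\dashrightarrow\SN_\beta/G$.
\end{lemma}

\begin{proof}
The fibers of $\det:U\to\Pic^d(X)$ are rational, so $\Pic^0(U)$ has dimension $g$. Moreover, $\Aut^0(U)=J$ by \cite{Alf}. By (a), $A=\Aut^0(V)$ and $\Alb(V)$ are abelian varieties of dimension $g$. The homomorphism $A\to\Alb(V)$ has a finite kernel $H$ by the Nishi--Matsumura theorem (see \cite{PS}), so it is an isogeny. Hence
$$V\cong(V_0\times A)/H,$$
where $V_0$ is a fiber of the Albanese map. This fiber is smooth by homogeneity. It is connected because the Stein factorization of the Albanese map is an \'etale cover of $\Alb(V)$, hence an abelian variety. The group $H$ acts faithfully on $V_0$, since $A$ acts faithfully on $V$. Also $\dim V_0=\dim\SN_\alpha$, as $\dim V=\dim U$.

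The anticanonical rings of $U$ and $V$ are the invariant subrings of those of $\SN_\alpha$ and $V_0$. As $-K_{\SN_\alpha}$ is big, (b) shows that $-K_{V_0}$ is big. The ratios of sections then give a birational map
$$f:\SN_\alpha/G\dashrightarrow V_0/H.$$
Let $\Delta\ge0$ be the $\QQ$-divisor on $V_0/H$ such that $K_{V_0}$ is the pullback of $K_{V_0/H}+\Delta$. The corresponding divisor on $\SN_\alpha/G$ vanishes by Lemma \ref{lemma:terminal}. On a smooth projective model $W$ resolving $f$, write the crepant pullbacks of $K_{\SN_\alpha/G}$ and $K_{V_0/H}+\Delta$ as $K_W+\Delta_1$ and $K_W+\Delta_2$.

Choose a component $Z$ of the support of $\SE$ which dominates $U$. By (b), the maps $Z\to\SN_\alpha/G$ and $Z\to V_0/H$ are compatible with $f$, so a resolution of $Z$ maps onto $W$. On this resolution $K_W+\Delta_1$ and $K_W+\Delta_2$ pull back to $p^*K_U$ and $q^*K_V$. Thus $\Delta_2-\Delta_1$ is numerically trivial by (c).

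Since $\SN_\alpha/G$ is terminal, $-\Delta_1$ is effective, with support equal to the union of the divisors contracted by $W\to\SN_\alpha/G$. The image of $\Delta_2-\Delta_1$ in $V_0/H$ is therefore effective. By the negativity lemma $\Delta_2-\Delta_1$ is effective, and hence zero. It follows that $\Delta=0$, that $f^{-1}$ contracts no divisor, and that $f$ preserves log discrepancies. By Lemma \ref{lemma:models}, $V_0/H\cong\SN_\beta/G$ and $f$ is the natural map.

The cover $V_0\to\SN_\beta/G$ is \'etale in codimension one, so it is \'etale over the quotient of the locus where $G$ acts freely. This locus is simply connected, because $\SN_\beta$ is rational and its complement has codimension at least two. Hence $V_0\cong\SN_\beta/G'$ for a subgroup $G'\subset G$. By Lemma \ref{lemma:terminal}, a nontrivial $G'$ has nontrivial stabilizers and contains no reflections, so its quotient is singular. Therefore $G'=0$, $V_0\cong\SN_\beta$ and $H\cong G$, which gives $V\cong\SM_\beta(A,\iota)$.

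Finally, both quotient maps are \'etale in codimension one and $f$ preserves log discrepancies. So $\SN_\alpha\dashrightarrow\SN_\beta$ is a $K$-equivalence, and $\beta\sim\alpha$ by Proposition \ref{prop:K}.
\end{proof}

\begin{lemma}\label{lemma:admissible}
The pair $(A,\iota)$ of Lemma \ref{lemma:quotient} is admissible.
\end{lemma}

\begin{proof}
Let $m$ be sufficiently divisible. The invariant sections of $\omega^{-m}$ on $\SN_\alpha$ and on $\SN_\beta$ have no fixed divisor, and $s\mapsto s^\Phi$ preserves their ratios. So in degree $m$ this map is a constant multiple of the natural identification. Since the anticanonical class is big, we can choose $m$ and an invariant section $s\ne0$ with the following properties. The locus $s\ne0$ is the same open set $\SN^\circ$ in $\SN_\alpha$ and in $\SN_\beta$, the group $G$ acts freely on it, and the ratios $s'/s$ embed $B=\SN^\circ/G$ as a locally closed subvariety of an affine space. Put
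$$U^\circ=(\SN^\circ\times J)/G,\qquad V^\circ=(\SN^\circ\times A)/G.$$
By (b), the cohomology sheaves of $\SE|_{U^\circ\times V}$ are sheaves on the subscheme $U^\circ\times_BV^\circ$. In the same way, for $u\in U^\circ$ the cohomology sheaves of $\Phi(\SO_u)$ are sheaves on a fiber of $V^\circ\to B$, which is a copy of $A$.

We claim that $\Phi(\SO_u)$ has only one nonzero cohomology sheaf. The argument follows the one used in \cite{Or02} for abelian varieties. The object $\SO_u$ is invariant under $\Pic^0(U)$, and restriction to the fiber gives an isogeny $\Pic^0(V)\to\hat A$. By (a), all the cohomology sheaves are invariant under one and the same $g$-dimensional abelian subvariety of $A\times\hat A$. Such sheaves are semi-homogeneous of a fixed slope. They are successive extensions of simple ones of that slope, and two nonisomorphic simple ones have no nonzero $\Ext^i$ between them. This is proved for vector bundles in \cite{Mu}, and the general case reduces to it by a sufficiently ample twist followed by the Fourier transform.

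The $\Ext$ groups also vanish on $V$, because the fiber has an \'etale neighborhood of the form $\SN^\circ\times A$. As $\Phi(\SO_u)$ is indecomposable, all its cohomology sheaves are therefore extensions of a single simple sheaf. So there is a nonzero map from the highest to the lowest of them. If their degrees differed, it would give a nonzero self-extension of negative degree, which $\SO_u$ does not have. This proves the claim.

Consequently, after a shift, $\SE|_{U^\circ\times V}$ is a sheaf flat over $U^\circ$ \cite[Lemma 3.31]{Hu}. Since $U^\circ\times_BV^\circ=(\SN^\circ\times J\times A)/G$, it corresponds to a $G$-linearized sheaf $\SF$ on $\SN^\circ\times J\times A$, flat over $\SN^\circ\times J$.

For a fixed $E\in\SN^\circ$, the sheaves $\SF_{E,j}$ on $A$, with $j\in J$, are simple and pairwise orthogonal. By the criterion of Bondal and Orlov and the triviality of the canonical bundles \cite[Chapter 7]{Hu}, $\SF_E$ is the kernel of an equivalence $\Db(J)\cong\Db(A)$. Its isometric isomorphism is a discrete invariant, so it does not depend on $E$. The family thus defines a morphism from $\SN^\circ$ to a torsor under $J\times\hat J$, which is constant because $\SN^\circ$ is rational. As the kernels are simple, we obtain
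$$\SF\cong L^\circ\boxtimes\SP$$
for a line bundle $L^\circ$ on $\SN^\circ$ and a fixed kernel $\SP$.

The linearization of $\SF$ shows that $\SP$ is $G$-invariant. It also gives an action on $L^\circ$ of a central extension of $G$ with commutator $e_\SP^{-1}$. Choose a coherent extension of $L^\circ$ to $\SN_\alpha$ inside the sheaf of its rational sections, add its finitely many translates and take the double dual. The result is a line bundle $L$ on $\SN_\alpha$ to which this action extends. Hence $e_\SP=e_L^{-1}$, which is a power of $e_r$ by Lemma \ref{lemma:Weil}.
\end{proof}

\begin{theorem}\label{thm:fixedDeg}
The Fourier--Mukai partners of $\SM(X,D,r,\alpha,d)$ are the varieties $\SM_\beta(A,\iota)$ with $\beta\sim\alpha$ and $(A,\iota)$ admissible. There are finitely many of them.
\end{theorem}

\begin{proof}
The classification follows from Proposition \ref{prop:construction} and Lemmas \ref{lemma:quotient} and \ref{lemma:admissible}. There are finitely many chambers, finitely many abelian varieties $A$ derived equivalent to $J$ \cite{Or02}, and finitely many homomorphisms $G\to A$.
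\end{proof}

\begin{corollary}
If $\End(J)=\ZZ$, the partners of $\SM(X,D,r,\alpha,d)$ are the quotients of $\SN_\beta\times J$ by the actions
$$\eta\cdot(E,M)=(E\otimes\eta,\,M\otimes\eta^{-a}),\qquad \beta\sim\alpha,\quad a\in(\ZZ/r)^*.$$
\end{corollary}

\begin{proof}
In this case every abelian variety derived equivalent to $J$ is isomorphic to $J$, and the isometric automorphisms of $J\times\hat J\cong J^2$ are the matrices $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in\operatorname{SL}_2(\ZZ)$ \cite{Or02}. The second condition of Definition \ref{def:admissible} says that $r$ divides $c$ and that $\iota(\eta)=a\eta$. Every unit $a$ modulo $r$ occurs.

It remains to check the third condition. The pairing $e_\SP$ does not change when $\SP$ is translated or twisted by $\Pic^0$. For a fixed matrix, it is therefore defined for every principally polarized abelian variety of dimension $g$, and it is locally constant in families. So it is invariant under the monodromy group $\operatorname{Sp}_{2g}(\ZZ)$, which forces it to be a power of $e_r$.
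\end{proof}

\section{Torelli type theorems}
\label{sec:Torelli}

A basic transformation $T$ acts on determinants, degrees and weights. It induces isomorphisms from the moduli spaces with invariants $(\alpha,\xi)$ and $(\alpha,d)$ onto those with invariants $(T(\alpha),T(\xi))$ and $(T(\alpha),T(d))$. We use the following theorem of Alfaya and G\'omez \cite{AG}. If both genera are at least $6$ and $\SM(X,D,r,\beta,\xi)\cong\SM(X',D',r',\alpha',\xi')$, then $r=r'$ and there are an isomorphism $\sigma:(X,D)\to(X',D')$ and a basic transformation $T$ such that $T(\xi)\cong\sigma^*\xi'$ and $T(\beta)$ lies in the chamber of $\sigma^*\alpha'$.

\begin{theorem}[Derived Torelli theorem]\label{thm:Torelli}
Let $(X,D)$ and $(X',D')$ be marked curves of genus at least $6$ with generic full flag systems of weights $\alpha$ and $\alpha'$. The following conditions on $\SM(X,D,r,\alpha,d)$ and $\SM(X',D',r',\alpha',d')$ are equivalent.
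\begin{enumerate}
\item They are derived equivalent.
\item They are $K$-equivalent.
\item $r=r'$, and there are an isomorphism $\sigma:(X,D)\to(X',D')$ and a basic transformation $T$ such that $T(d)=d'$ and $T(\alpha)\sim\sigma^*\alpha'$, with respect to the walls for degree $d'$.
\end{enumerate}
The same conditions are equivalent for the moduli spaces with fixed determinants $\xi$ and $\xi'$ of degrees $d$ and $d'$.
\end{theorem}

\begin{proof}
Assume (3). Composing $T$ with a tensor product by an element of $J$, we may suppose that $T(\xi)\cong\sigma^*\xi'$. Propositions \ref{prop:K} and \ref{prop:construction} then give (1). They also give (2), since a $G$-equivariant $K$-equivalence between the spaces with fixed determinant induces one between the spaces with fixed degree.

Conversely, each of (1) and (2) implies that
$$\SM(X',D',r',\alpha',\xi')\cong\SN_\beta\qquad\text{for some }\beta\sim\alpha.$$
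For (1), this is Theorem \ref{thm:fixedDet} in fixed determinant. In fixed degree it follows from Theorem \ref{thm:fixedDeg} by taking a fiber of the Albanese map. For (2), a $K$-equivalence between the spaces with fixed degree commutes with the Albanese maps, so it restricts to a $K$-equivalence between their general fibers. We then apply Lemma \ref{lemma:models} and Proposition \ref{prop:K}.

The theorem of \cite{AG} now gives $r=r'$, $\sigma$ and $T$, with $T(\beta)$ in the chamber of $\sigma^*\alpha'$. The isomorphisms induced by $T$ commute with the natural birational maps. So $\alpha\sim\beta$ implies $T(\alpha)\sim T(\beta)$ by Proposition \ref{prop:K}, which proves (3).
\end{proof}

Finally, in rank two the outcome depends sharply on the parity of the number of marked points.

\begin{corollary}\label{cor:count}
Fix $X$, and let $r=2$ and $n=|D|$.
\begin{enumerate}
\item If $n$ is odd, then for every generic $\alpha$ the variety $\SN_\alpha$ is its own only Fourier--Mukai partner.
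\item If $n$ is even and $\alpha$ is close to $\kappa$, then both $\SN_\alpha$ and $\SM(X,D,2,\alpha,d)$ have at least $2^{n^2/2-O(n)}$ pairwise nonisomorphic partners which are moduli spaces of parabolic bundles.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\alpha_2(x)-\alpha_1(x)=\frac12+\varepsilon_x$. The walls have equations
$$d-2k+\sum_{x\in D}s_x\left(\tfrac12+\varepsilon_x\right)=0,\qquad k\in\ZZ,\quad s_x=\pm1.$$
If $n$ is odd, none of them passes through $\varepsilon=0$, and (1) follows from Theorem \ref{thm:fixedDet}.

If $n$ is even, the walls through $\varepsilon=0$ are the hyperplanes $\sum s_x\varepsilon_x=0$ with a prescribed value of $\prod s_x$. Setting one coordinate equal to zero, we obtain all the hyperplanes $\sum\pm\varepsilon_x=0$ in $n-1$ variables. Their regions correspond to the threshold functions of $n-2$ Boolean variables, of which there are at least $2^{(n-2)(n-3)/2}$ \cite{Mur}. So at least this many chambers have $\kappa$ in their closure. Their moduli spaces are all derived equivalent by Theorem \ref{thm:Torelli}. Basic transformations act on $\varepsilon$ through a group of order at most $2^n|\Aut(X)|$, and (2) follows from the classification of isomorphisms in \cite{AG,Alf}.
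\end{proof}

\end{document}
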